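\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tens}{\mathrm{Tens}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\CK}{\mathrm{CK}}
\newcommand{\hK}{\widehat{\K(4)}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar\epsilon}
\newcommand{\half}{\tfrac12}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
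\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{MainA}{Theorem A}
\newtheorem*{MainB}{Theorem B}
\newtheorem*{MainC}{Theorem C}
\newtheorem*{MainD}{Theorem D}
\newtheorem*{MainE}{Theorem E}
\newtheorem*{MainF}{Theorem F}
\newtheorem*{MainG}{Theorems G and H}
\numberwithin{equation}{section}

\begin{document}

\title{Local fields and cuspidal modules over\\ superconformal algebras of rank $\geq1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'inez, Mathieu and Zelmanov classified the cuspidal modules over the known
superconformal algebras of rank $\geq 1$ and their central extensions.
We give a short proof of the whole classification.

A quadratic identity between currents shows that every cuspidal module is spanned
by the components of local fields. The central charges, the highest weights and the
twisted algebras are all handled by this fact. One odd reflection then decides which
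highest weight modules are cuspidal. We also correct one condition concerning the
central extension of $\K(4)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\C$. Following V. Kac and J. van de Leur \cite{KvdL}, a
superconformal algebra is a simple $\Z$-graded Lie superalgebra which contains
$\Vir=\Der\C[t,t^{-1}]$ and has \emph{growth one}, meaning that its components have
bounded dimension. The known ones of semisimple rank $\geq1$ are
\[
\W(n),\ \rS(n;\gamma)\ (n\geq2),\qquad \K_*(N)\ (N\geq3),\qquad \CK(6),\qquad
\K^{(2)}(2m)\ (m\geq2),
\]
where $\K_*$ stands for the Ramond or the Neveu--Schwarz form. On the completeness of
the list, see the preprint \cite{CLY}.

\begin{definition}
A simple graded module $V=\oplus V_n$ with finite dimensional components is
\emph{cuspidal} if $V_n\neq0$ for arbitrarily large positive and negative $n$.
\end{definition}

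The case of $\Vir$ is due to O. Mathieu \cite{M92} and to C. Martin and A. Piard
\cite{MP}. The $A$-cover method of Y. Billig and V. Futorny \cite{BF} was applied to
$\W(n)$ in \cite{BFIK,XL} and to $\K_*(N)$, $N\neq4$, in \cite{CL}. Conformal modules
over $\CK(6)$ were classified by highest weights in \cite{MZ}. The classification for
the whole list was obtained by C. Mart\'inez, O. Mathieu and E. Zelmanov \cite{MMZ}.
The later papers \cite{HLW,HL} start from it and realize the modules explicitly.

We reprove the main results of \cite{MMZ}, keeping their lettering. The notation is
explained in Chapter~\ref{algebras}. The first result singles out a central extension
$\hK$ of $\K(4)$, with central element $c$.

\begin{MainA}
The only nonsplit central extension of a known superconformal algebra having a cuspidal
module of nonzero central charge is $\hK$.
\end{MainA}

From now on $\K(4)$ is replaced by $\hK$; its modules are those on which $c=0$.
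An untwisted algebra $L$ contains a reductive Lie algebra $\fg$, with Cartan subalgebra
$H$ and simple coroots $h_1,h_2,\dots$ For $(\lambda,\delta,u)\in H^*\times\C\times\C$
there is a simple highest weight module $V(\lambda,\delta,u)$, whose components may be
infinite dimensional.

\begin{MainB}
If $L$ is untwisted, each cuspidal $L$-module is one of the $V(\lambda,\delta,u)$, with
$\lambda\neq0$.
\end{MainB}

\begin{MainC}
For $V(\lambda,\delta,u)$ to be cuspidal, it is necessary that $\lambda$ be dominant with
$\lambda(h_1)\geq1$, and sufficient that $\lambda$ be dominant with $\lambda(h_1)\geq2$.
\end{MainC}

\begin{MainD}
Let $\lambda$ be dominant and $\lambda(h_1)=1$. Then $V(\lambda,\delta,u)$ is cuspidal
exactly in these cases:
\begin{enumerate}
\item[(a)] $L=\W(n)$, $\lambda_1=1-\delta$;
\item[(b)] $L=\rS(n;\gamma)$, $\delta=1$;
\item[(c)] $L=\K_*(3)$, $\delta=\frac14$;
\item[(d)] $L=\hK$, $\delta=\frac{\lambda_1}2$, $\lambda_c=2\lambda_2$;
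\item[(e)] $L=\hK$, $\delta=\frac{1+\lambda_2}2$, $\lambda_c=-2\lambda_2$;
\item[(f)] $L=\CK(6)$, $\delta=\frac{\lambda_1}2$, $\lambda(h_3)=0$.
\end{enumerate}
\end{MainD}

The smallest members of the series (c)--(f) are, in this order,
\[
S(u)=V(\half,\tfrac14,u),\qquad S^+(u)=V((\half,\half,1),\tfrac14,u),
\]
\[
S^-(u)=V((\half,\half,-1),\tfrac34,u),\qquad T(u)=V((\half,\half,\half),\tfrac14,u).
\]

\begin{MainE}
We have $\K(3)\subset\hK\subset\CK(6)$. Up to parity, $T(u)$ restricts to
$S^+(u)\oplus S^-(u)$, and each $S^\pm(u)$ restricts to $S(u)$. The conformal dimensions
of $T(u)$, $S^\pm(u)$ and $S(u)$ are $8$, $4$ and $4$.
\end{MainE}

Now let $L=\K(2m)$ with $m\geq3$, or $L=\hK$ with $m=2$. The twisted algebra
$\K^{(2)}(2m)$ is the fixed point algebra $L^\sigma$ of an involution. A cuspidal
$L$-module $W$ is of the \emph{second kind} if $\sigma_*W\simeq W$, and of the
\emph{first kind} otherwise. A module of the second kind carries an involution compatible
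with $\sigma$, unique up to sign; its eigenspaces are written $W^{\pm\sigma}$.

\begin{MainF}
A cuspidal module $V(\lambda,\delta,u)$ is of the second kind if and only if
$\lambda_1=1$ and, when $m=2$, $\lambda_c=0$.
\end{MainF}

For $m=2$ the condition printed in \cite{MMZ} is $\lambda_1=1$ and
$(\lambda_c,\delta)\neq(\pm2\lambda_2,\frac12)$. It has to be amended as above: we have
$\sigma(c)=-c$, so a module with $\lambda_c\neq0$ is always of the first kind.

\begin{MainG}
For $m\geq2$, the cuspidal $\K^{(2)}(2m)$-modules are exactly the restrictions of the
$L$-modules of the first kind and the components $W^{\pm\sigma}$ of the $L$-modules of
the second kind.
\end{MainG}

Our proof rests on the following observation. If $h\in H$, the operator
$h^2-h(t)h(t^{-1})$ is nilpotent on each eigenspace of $h$ in a module of growth one.
Applied to the product of a root vector and a weight vector, this says that the
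multiplications by $t$ on the two factors differ by a nilpotent operator. Local fields
therefore exist. Theorems A, B, G and H follow by polynomial interpolation and finite
dimensional linear algebra. For Theorem D, one computation serves all the algebras.

In \cite{MMZ} a locality theorem is proved by a different argument, and it is used only
for the twisted algebras. Putting it first removes the need for the classification of
$\Vir$-modules, the determination of $H^2(L)$, the representation theory of the split
extensions and Gabber's theorem. We also do without Jordan superalgebras and without the
classification in \cite{MZ}. Apart from textbook Lie theory, we quote the construction and
simplicity of the algebras \cite{KvdL,CK,FK} and Bernstein's inequality \cite{Be}. Only the
rank zero case of Theorem A, which is not needed for the classification, uses more.

Several ingredients are borrowed. The proof of Theorem~\ref{growth} is the usual one,
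going back to \cite{M92}. The highest weight framework, the isotropy subalgebra at $t=1$
and the test of the weight $\lambda-2\eps_1$ come from \cite{MMZ}. The functor $\fW$ is
J. Nilsson's weighting functor \cite{N}, applied to induced modules as in \cite{CL}.
Lemma~\ref{dong} is a projective version of Dong's lemma \cite{Kac}. Odd reflections are
classical \cite{PS}. Locality for the adjoint module is due to Billig \cite{B}.

\bigskip\noindent{\it Plan of the paper.}
Chapter~\ref{algebras} describes the algebras. Part I constructs the local fields and
proves Theorems A and B. Part II proves Theorems C, D and E. Part III treats the twisted
algebras.

\section{The superconformal algebras}\label{algebras}

Set $A=\C[t,t^{-1}]$, $D=t\frac{d}{dt}$ and $f'=Df$. Modules are superspaces graded by
$\frac12\Z$, and submodules are graded. In the classification we disregard shifts of the
degree and changes of parity. If $\dim V_n+\dim V_{n+1/2}$ does not depend on $n$, it is
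called the \emph{conformal dimension} of $V$.

\subsection{The Ramond forms}

Each algebra below is of the form $L=R\otimes A$ with $\dim R<\infty$. We write $x(f)$ for
$x\otimes f$. The bracket is
\begin{equation}\label{poly}
[x(t^m),y(t^n)]=p_{x,y}(m,n)(t^{m+n}),
\end{equation}
where $p_{x,y}$ is a polynomial with values in $R$. The space $R$ is graded by an
\emph{order} $o(x)\in\{-1,-\frac12,0,\dots\}$. The elements of $\Vir\subset L$ are written
$\ell(f)$. Except for $\rS(n;\gamma)$, the element $\ell(1)$ defines the grading, and we
call it $D$.

\medskip\noindent{\it The algebra $\W(n)=\Der A[\xi_1,\dots,\xi_n]$.}
Here $R$ is spanned by the $\xi_ID$, of order $\frac{|I|}2-1$, and the $\xi_I\partial_j$,
of order $\frac{|I|-1}2$. We have $\ell(f)=fD$ and $\fg=\mathfrak{gl}(n)$. The algebra $H$
has basis $\xi_i\partial_i$, and $h_i=\xi_i\partial_i-\xi_{i+1}\partial_{i+1}$.

\medskip\noindent{\it The algebra $\rS(n;\gamma)\subset\W(n)$.}
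It is spanned by the $fx$, where $x\in\Der\C[\xi_1,\dots,\xi_n]$ is divergence free, and by
\[
X_I(f)=f\xi_ID+\frac{f'+\gamma f}{n-|I|}\,\xi_I\sum_j\xi_j\partial_j,\qquad |I|<n,\quad
o(X_I)=\frac{|I|}2-1.
\]
We have $\ell(f)=fD+(f'+\gamma f)\xi_1\partial_1$ and $\fg=\mathfrak{sl}(n)$.

\medskip\noindent{\it The contact algebras.}
Let $\Lambda$ be the Grassmann algebra on $\zeta_i,\eta_i$ ($1\leq i\leq m$) if $N=2m$,
with one more generator $\xi$ if $N=2m+1$. Its Poisson bracket is given by
$[\zeta_i,\eta_i]=[\xi,\xi]=1$. The algebra $\K(N;D)=\Lambda\otimes A$ has bracket
\begin{equation}\label{contact}
[a(f),b(g)]=ab\Bigl(\tfrac{2-k}2fg'-\tfrac{2-l}2f'g\Bigr)+[a,b](fg),
\qquad a\in\Lambda^k,\ b\in\Lambda^l.
\end{equation}
We set $o(a)=\frac k2-1$, $\ell(f)=1(f)$ and $\fg=\Lambda^2=\mathfrak{so}(N)$. The elements
$z_i=\zeta_i\eta_i$ form a basis of $H$. We have $h_1=z_1+z_2$ for $N$ even, $h_1=2z_1$ for
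$N$ odd, and $h_i=z_i-z_{i-1}$ for $i\geq2$. If $N\neq4$, then $\K(N)=\K(N;D)$. In $\K(4)$
the coefficient of $z_1z_2$ is required to have no constant term.

\medskip\noindent{\it The algebra $\CK(6)\subset\K(6)$} \cite{CK}.
It is spanned by the elements
\[
\hat a(f)=a(f)+a^\sharp(D^{3-k}f),\qquad a\in\Lambda^k,\quad k\leq3,\quad
o(\hat a)=\tfrac k2-1,
\]
where $\sharp$ is, on each $\Lambda^k$, a suitable nonzero multiple of the Hodge star. It has
the same $\fg$ as $\K(6)$, and $\ell(f)=\hat1(f)$. Only one of the two simple summands of
$\Lambda^3$ occurs. We label the variables so that this summand contains
$\eta_1\eta_2\eta_3$, as in the matrix realization of \cite{MMZ}. It then contains
$\eta_1(z_2+z_3)$. Write $z_3^\sharp=\kappa z_1z_2$. The component of
$[\hat\eta_1(f),\hat z_3(g)]$ in $\Lambda^3$ is $\eta_1(\frac12z_3+\kappa z_2)(fg')$, so
$\kappa=\frac12$.

\medskip\noindent{\it The algebra $\hK$.}
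The centralizer of $z_3$ in $\CK(6)$ is spanned by the $\hat a(f)$, where $a$ has degree
$\leq3$ and involves only $\zeta_1,\eta_1,\zeta_2,\eta_2$, and by $c(f)=2\hat z_3(f)$.
Putting $z_3=0$ gives a homomorphism onto $\K(4)$,
\begin{equation}\label{pi}
\pi:\ \hat a(f)\mapsto a(f),\qquad c(f)\mapsto z_1z_2(f'),
\end{equation}
whose kernel is spanned by $c=c(1)$. Since $\pi$ is injective in nonzero degrees,
\eqref{poly}, \eqref{contact} and \eqref{pi} determine the bracket. This centralizer is thus
the central extension $\hK$ of \cite{MMZ}. Here $\fg=\mathfrak{so}(4)\oplus\C c$, and a
weight is a triple $(\lambda_1,\lambda_2,\lambda_c)$.

\medskip
In all cases $\eps_i$ is the weight of $\xi_i$ or of $\zeta_i$, and $\lambda_i$ is the value
of $\lambda$ on $\xi_i\partial_i$ or on $z_i$. The simple roots and the Chevalley generators
of $\fg$ are $\alpha_i$ and $e_i,f_i$.

\subsection{The other forms}

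A \emph{Neveu--Schwarz form} is obtained by taking the coefficients of the odd elements in
$t^{1/2}A$. We put $\tau=\frac12$ in that case, and $\tau=0$ otherwise.

Let $L=\K(2m)$ or $\hK$. Exchanging $\zeta_1$ and $\eta_1$ defines an involution $\sigma_0$
of $R$, and $\sigma_0(c)=-c$ by \eqref{pi}. Set $\sigma(x(t^n))=(-1)^n(\sigma_0x)(t^n)$. The
\emph{twisted form} is $\K^{(2)}(2m)=L^\sigma$.

We put $d=2$ for the twisted forms and $d=1$ for the others. Thus every form is spanned by
elements $x(t^n)$, where $x$ runs over a basis of $R$ and $n$ over a coset of $d\Z$ depending
on $x$. Exponents are always taken in that coset.

\subsection{Three properties}

Let $L^{[j]}$ be the span of the $x(f)$ such that $o(x)$ plus the order of vanishing of $f$
at $t^d=1$ is at least $j$. The formulas above show that
\begin{equation}\tag{P1}
L=L^{[-1]},\qquad [L^{[i]},L^{[j]}]\subset L^{[i+j]},\qquad \dim L/L^{[j]}<\infty .
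\end{equation}
They also show that, for $h\in H$,
\begin{equation}\tag{P2}
[h(f),x(g)]=[h,x](fg)+(\nu x)(f'g),
\end{equation}
where $\nu\in\End R$ raises the order and is therefore nilpotent. (For $\CK(6)$ it is enough
to look at the components in $\Lambda^{\leq3}$.)

Let $h\in H$ be noncentral, and let $\cB\subset R$ be the sum of the nonzero eigenspaces of
$h$. The polynomials $p_{x,y}$ make $R[s]$ a Lie conformal superalgebra, namely $W_n$,
$S_{n,\gamma}$, $K_N$ ($N\neq4$), $K'_4$ or $CK_6$. These are simple \cite{FK}. The
$\C[s]$-module spanned by $\cB$ and the $p_{a,b}(k,s-k)$, $a,b\in\cB$, is an ideal, so it is
$R[s]$. Hence each basis element $x$ with $[h,x]=0$ satisfies an identity
\begin{equation}\tag{P3}
x(t^s)=\sum_i c_i(s)\,[a_i(t^{k_i}),b_i(t^{s-k_i})],\qquad a_i,b_i\in\cB,\quad c_i\in\C[s].
\end{equation}
By interpolation, the $k_i$ can be chosen as large as we wish and in the required cosets.
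For the twisted forms we take $h$ fixed by $\sigma$, and we project the identity on an
eigenspace of $\sigma_0$.

\subsection{The modules $V(\lambda,\delta,u)$}

Let $L$ be untwisted. Define $F\in H\cap[\fg,\fg]$ by $F=\sum2^iz_i$ for the contact algebras
and $\CK(6)$, and by $\eps_1(F)=2^n-2$, $\eps_i(F)=-2^{i-1}$ ($i\geq2$) for $\W(n)$ and
$\rS(n;\gamma)$. The signs of the roots on $F$ give a decomposition
\[
L=L^-\oplus C\oplus L^+,
\]
where $C$ is the centralizer of $H$. Only one root vanishes on $F$, the root
$\eps_1+\dots+\eps_n$ of $\W(n)$. We count it as positive. In \cite{MMZ} it is put in the
radical, which gives the same modules.

We have $C=\Vir\ltimes H\otimes A$, except for $\K_*(N)$, where $C$ is spanned by the
$z_I(f)$ and $\xi z_I(f)$, with $z_I=\prod_{i\in I}z_i$. The $C$-module
$\Tens(\lambda,\delta,u)$ is $t^uA$, with
\[
\ell(f)p=fp'+\delta f'p,\qquad h(f)p=\lambda(h)fp .
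\]
If $N$ is odd, we add an odd part $t^{u+\tau}A\,\xi$, on which the same formulas hold with
$\delta+\frac12$ in place of $\delta$. Then $\xi(f)p=(\frac12fp'+\delta f'p)\xi$ and
$\xi(f)(p\xi)=fp$, while $\xi z_i(f)$ is the multiplication by $\lambda_if\xi$. The elements
with $|I|\geq2$ act as zero.

For $\lambda\neq0$ this module is simple. We let $L^+$ act on it by zero, and
$V(\lambda,\delta,u)$ is the simple quotient of $\Ind_{C+L^+}^L\Tens(\lambda,\delta,u)$.

Finally, set $\theta=\ell(t-1)$ and $C^{[j]}=C\cap L^{[j]}$. Then
$C^{[0]}=H\oplus\C\theta\oplus C^{[1/2]}$, and $\ad\theta$ acts on $C^{[j]}/C^{[j+1/2]}$ as
the scalar $j$.

\bigskip
\begin{center}\bf PART I: General results\end{center}

\noindent In Chapters~\ref{bounds} and \ref{fields}, $L$ is any of the above forms. We fix
$h=h_1$ for $\W(n)$ and $\rS(n;\gamma)$, and $h=z_m$ otherwise. Let
$B=\oplus_{\alpha\neq0}B^\alpha$ be the sum of the nonzero eigenspaces of $\ad h$ in $L$. By
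(P3), $B$ generates $L$.

A \emph{projective module} is a graded space $V$ with an even linear map
$\rho:L\to\End V$, preserving degrees, such that $[\rho x,\rho y]-\rho[x,y]$ is always a
scalar. This scalar vanishes unless $\deg x+\deg y=0$. We usually omit $\rho$.

\section{Bounds for the dimensions}\label{bounds}

\begin{thm}\label{growth}
A cuspidal projective module $V$ has growth one.
\end{thm}

\begin{lemma}\label{generate}
For $k>0$, the subalgebra generated by the $L_i$ with $k\leq i\leq k+2d$ contains
$L_{\geq M}$ for some $M$.
\end{lemma}

\begin{proof}
Let $j$ be the least multiple of $d$ with $j\geq k$. By (P2), $\ad h(t^j)$ and
$\ad h(t^{j+d})$ are bijective on $B$. Every large multiple of $d$ is a sum of terms $j$ and
$j+d$. So the subalgebra contains $B_i$ for all large $i$, and we conclude by (P3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Suppose that a nonzero homogeneous vector, say of degree $0$, is killed by some
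$L_{\geq M}$. The vectors killed by $L_{\geq M}$ for large $M$ form a submodule, which must
be $V$. By the lemma, $L_{>0}$ is generated in degrees $\leq r$ for some $r$. Since
$V=U(L_{>0})V_{\leq0}$, the $L_{>0}$-module $V_{>0}$ is generated by the finite dimensional
space $\oplus_{0<i\leq r}V_i$. As $L_{\geq M}$ is an ideal of $L_{>0}$, it kills $V_{>0}$ for
large $M$.

The elements of $L$ which act as scalars on $V_{\geq p}$ for large $p$ form an ideal. It is
not central, so it is $L$. Hence the finitely generated algebra $L_{>0}$ kills some
$V_{\geq p}$. Choose $n\geq p$ with $V_n\neq0$. Then $V=U(L_{\leq0})V_n$, which contradicts
cuspidality.

By the lemma, the map $V_{-k}\to\oplus_{0\leq i\leq2d}\Hom(L_{k+i},V_i)$ is therefore
injective for all $k>0$. This bounds $\dim V_{-k}$. Positive degrees are treated
symmetrically.
\end{proof}

\section{Local fields}\label{fields}

A \emph{field} of $V$ is an element $w=\sum w_n$ of $\widehat V=\prod_nV_n$. It is
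\emph{local} if $n\mapsto x(t^n)w$ is a polynomial for each $x$. Such a function is a
polynomial of degree $<k$ exactly when all the $x((t^d-1)^kt^n)$ kill $w$. So the space
$\cX=\cX(V)$ of local fields is the union of the spaces
$\cX_j=\{w\in\widehat V\mid L^{[j]}w=0\}$.

\begin{thm}\label{local}
Let $V$ be a cuspidal projective module.
\begin{enumerate}
\item[(a)] After adding scalars to $\rho(L_0)$, the map $\rho$ is a representation.
\item[(b)] $\cX$ is a submodule of $\widehat V$, and the components of its elements span $V$.
\item[(c)] Each $\cX_j$ is a finite dimensional $L^{[0]}$-module.
\end{enumerate}
\end{thm}

\subsection{Currents in growth one}

Set $\ell_n=\frac1d\ell(t^{dn})$ and $J_n=h(t^{dn})$, so that $[\ell_n,J_k]=kJ_{n+k}$. The
next lemma holds for every $h\in H$.

\begin{lemma}\label{currents}
Let $Z\neq0$ be a projective module of growth one over the span of the $\ell_n$ and $J_n$.
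Assume that $[\ell_{-1},J_1]$ and $J_0$ act as the same scalar $\mu$. Then the $J_n$ generate
a commutative algebra $\cA\subset\End Z$. Writing $\equiv$ for congruence modulo nilpotent
elements, we have:
\begin{enumerate}
\item[(a)] if $\mu\neq0$, then $J_1$ is invertible in $\cA$ and $J_n\equiv\mu(J_1/\mu)^n$;
\item[(b)] if $\mu=0$, the $J_n$ are nilpotent and kill a common nonzero vector.
\end{enumerate}
In both cases $\mu^2-J_1J_{-1}$ is nilpotent.
\end{lemma}

\begin{proof}
The identity $[\ell_{n-1},[J_1,J_{-n}]]=0$ gives $[J_n,J_{-n}]=n[J_1,J_{-1}]$ for $n\geq2$.
If these scalars were nonzero, $J_{\pm1}$ and $J_{\pm2}$ would generate a second Weyl
algebra. Its nonzero modules have Gelfand--Kirillov dimension $\geq2$ \cite{Be}, whereas $Z$
has growth one. So $\cA$ is commutative.

The $\ell_n$ act on $\cA$ by derivations. Hence they preserve the joint generalized
eigenspaces of the degree zero part $\cA_0$ in $Z$. Assume first that $Z$ is one of these
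eigenspaces. As the $\dim Z_n$ are bounded, each element of $\cA_0$ is a scalar plus a
nilpotent element. In characteristic zero the nilradical is stable under derivations. We
compute in the quotient $\bar\cA$ of $\cA$ by its nilradical, where $\bar\cA_0=\C$.

If $J_1=0$, then $J_n=[\ell_{n-1},J_1]=0$ for all $n$, and $\mu=0$. Suppose $J_1\neq0$.
Applying $\ell_2$ to the scalar $J_1J_{-1}$ gives
\begin{equation}\label{three}
J_1^2=J_3J_{-1}.
\end{equation}
Then $J_3J_1J_{-1}=J_1^3\neq0$, so $J_1$ is invertible and each $J_k$ is a scalar multiple of
$J_1^k$. Applying $\ell_{-1}$ to $J_k$ now gives $J_1J_{k-1}=\mu J_k$ for $k\neq0$. The case
$k=2$ shows that $\mu\neq0$. This recursion gives $J_n=\mu(J_1/\mu)^n$ for $n\geq0$.
Formula~\eqref{three} gives it for $n=-1$, and the recursion gives it for $n<-1$.

In both cases a monomial of degree zero with $r$ factors is congruent to $\mu^r$. So there
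was only one joint eigenspace to begin with.

It remains to find the common null vector in (b). If $J_1^k=0$, then $(\ad J_1)^{2k-1}=0$ on
$\End Z$. Applying this operator to a product of $2k-1$ operators $\ell_n$ shows that every
product of $2k-1$ operators $J_n$ vanishes.
\end{proof}

\subsection{The quadratic identity}

Let $V$ be a cuspidal projective module. We normalize $\rho$ in degree zero so that
$\rho(h)=[\rho\ell_{-1},\rho J_1]$ and $[\rho h,\rho x]=\alpha\rho x$ for $x\in B^\alpha$. If
$[h,x]=0$, then $[\rho h,\rho x]$ is a scalar of trace zero, hence zero. Since $V$ is simple,
it is the sum of the eigenspaces $V^\mu$ of $h$. If $x\in B$ and $[h,y]=0$, the scalar
$[\rho y,\rho x]-\rho[y,x]$ has nonzero weight, so it vanishes.

Lemma~\ref{currents} applies to each $V^\mu$. Some eigenvalue $\mu$ is nonzero, for otherwise
$B$ would act as zero and $L$ by scalars. There are finitely many eigenvalues: if
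$\mu\neq0$, then $J_1$ is bijective on $V^\mu$, so $V^\mu$ meets $\oplus_{0\leq n<d}V_n$.

\begin{lemma}\label{key}
Let $v\in V^\mu$ be homogeneous, with $\mu\neq0$. Let $T\in\cA$ have degree $d$ and satisfy
$T\equiv J_1/\mu$ on $V^\mu$. Set $w=\sum_{k\in\Z}T^kv$. Then $x(t^n)w$ is a polynomial in $n$
for all $x\in\cB$.
\end{lemma}

\begin{proof}
Let $q$ be the multiplication by $t^d$ on $B^\alpha$. By (P2), $J_{\pm1}$ acts on $B^\alpha$
as $q^{\pm1}(\alpha\pm d\nu)$. The operators $q^{\pm1}$, $\nu$ and $\cA$ generate a
commutative algebra acting on $B^\alpha\otimes V^\mu$. In this algebra, the diagonal action
of $Q=(\alpha+\mu)^2-J_1J_{-1}$ satisfies
\[
Q\equiv(\alpha+\mu)^2-(\alpha q+\mu T)(\alpha q^{-1}+\mu T^{-1})
=-\alpha\mu\,q^{-1}T^{-1}(q-T)^2 .
\]
The action map $B^\alpha\otimes V^\mu\to V^{\alpha+\mu}$ commutes with the $J_n$, and $Q$ is
nilpotent on $V^{\alpha+\mu}$ by Lemma~\ref{currents}. So this map vanishes on the image of a
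power of $Q$, hence on the image of $(q-T)^M$ for large $M$. Since $Tw=w$, we conclude that
$(q-1)^MB^\alpha$ kills $w$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

\begin{lemma}\label{dong}
Let $w\neq0$ be a field such that $x(t^n)w$ is a polynomial in $n$ for all $x\in\cB$. After
adding scalars to $\rho(L_0)$, the field $w$ is local and $\rho$ is a representation. If
$\rho$ is already a representation, no change is needed.
\end{lemma}

\begin{proof}
Let $\Delta_1,\Delta_2$ be the difference operators of step $d$ on functions of $(m,n)$. We
use the following fact twice.
\begin{quote}
$(*)$ A function supported on a line $m+n=\mathrm{const}$ and killed by
$\Delta_1^M\Delta_2^M$ is zero.
\end{quote}
Indeed, $\Delta_1^M\Delta_2^M$ does not change the values of such a function on that line.

For $a,b\in\cB$ set $G(m,n)=[\rho a(t^m),\rho b(t^n)]w$. By hypothesis
$\Delta_1^M\Delta_2^MG=0$ for large $M$. By \eqref{poly}, $(\Delta_1-\Delta_2)^rG$ is
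supported on a line for large $r$, so it vanishes by $(*)$. The element $\Delta_2^{2M+r}$
lies in the ideal generated by $\Delta_1^M\Delta_2^M$ and $(\Delta_1-\Delta_2)^r$. Hence $G$
is a polynomial in $n$ for each $m$.

For a basis element $x$ with $[h,x]=0$, redefine $\rho x(t^s)$ as the right side of (P3),
computed in $\End V$. This only adds a scalar when $s=0$. Now $w$ is local.

For any $x,y$, consider the scalar
$\varphi(m,n)=[\rho x(t^m),\rho y(t^n)]-\rho[x(t^m),y(t^n)]$. It is supported on the line
$m+n=0$. As $w$ is local, both terms of $\varphi(m,n)w$ are killed by $\Delta_1^M\Delta_2^M$
for large $M$. By $(*)$, $\varphi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Lemmas~\ref{key} and \ref{dong} give (a) and show that $\cX\neq0$. By (P1) we have
$L\cX_j\subset\cX_{j+1}$ and $L^{[0]}\cX_j\subset\cX_j$. So $\cX$ is a submodule. The
components of its elements span a nonzero submodule of $V$, which proves (b).

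Decompose $\cX_j=\oplus_\mu\cX_j^\mu$. If $\mu\neq0$, then $h((t^d-1)^k)\equiv\mu(T-1)^k$ on
$V^\mu$, and this operator kills $\cX_j^\mu$ for $k\geq j$. So $\cX^\mu_j$ is killed by a
fixed power of $T-1$, whose kernel in $\prod_nV^\mu_n$ is finite dimensional. Finally
$\cX_j^0$ maps to the finite dimensional space
\[
\Hom\bigl(B/(B\cap L^{[j]}),\ \oplus_{\mu\neq0}\cX_{j+1}^\mu\bigr).
\]
The map is injective, because the components of a field killed by $B$ are $L$-invariant.
This proves (c).
\end{proof}

\subsection{Proof of Theorem A}

Let a central extension with cocycle $\varphi$ act on a cuspidal module with central charge
$\kappa\neq0$. If the superconformal algebra is one of our forms, Theorem~\ref{local}(a) says
that $\kappa\varphi$ is a coboundary.

If it is $\K(4)$, we pull the module back by $\pi$ and apply the same theorem to $\hK$. The
central element $c$ then acts as a scalar $\lambda_c$. So $\kappa\varphi$ is cohomologous to
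$\lambda_c\psi$, where $\psi$ is the cocycle of $\hK$. Conversely, $\hK$ is perfect by (P3),
hence nonsplit, and Theorem C will provide cuspidal modules with arbitrary $\lambda_c$.

There remain the algebras of rank zero: $\Vir$, $\K_*(1)$, $\K_*(2)\simeq\W(1)$ and
$\K^{(2)}(2)$. For them $[\ell(t^j),x(t^n)]=(n+o(x)j)\,x(t^{n+j})$, which is nonzero when
$n>j>0$. So Lemma~\ref{generate} holds with $4d$ in place of $2d$, and
Theorem~\ref{growth} follows. Their nonsplit central extensions are nonsplit on $\Vir$
\cite{KvdL}, and a Virasoro module of growth one has zero central charge \cite{M92}. \qed

\section{Highest weight theory}

In this chapter and in Part II, $L$ is untwisted.

\subsection{The weighting functor}

Let $\mathfrak m$ be a graded Lie superalgebra with a grading element $D$. For any
$\mathfrak m$-module $Y$, set
\[
\fW(Y)=\bigoplus_{s\in\C}Y/(D-s)Y .
\]
An element of degree $k$ maps the $s$-th summand to the $(s+k)$-th, so $\fW(Y)$ is an
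$\mathfrak m$-module. Let $V$ be a graded module such that $D=u+n$ on $V_n$. Taking
components, we see that
\begin{equation}\label{modes}
\text{a nonzero map $Y\to\widehat V$ induces a nonzero map $\fW(Y)\to V$.}
\end{equation}

We apply this to $\mathfrak m=C$, with grading element $\ell(1)$. Let $I(\lambda,\kappa)$ be
the $C$-module induced from the character of $C^{[0]}$ which is $\lambda$ on $H$, $\kappa$ on
$\theta$, and zero on $C^{[1/2]}$.

\begin{lemma}\label{tens}
We have $\fW(I(\lambda,\kappa))\simeq\oplus_{u\in\C/\Z}\Tens(\lambda,\delta,u)$, where
$\delta=\kappa+\frac12$ for $\K_*(2m+1)$ and $\delta=\kappa+1$ otherwise.
\end{lemma}

\begin{proof}
In $\Tens(\lambda,\delta,u)$ consider the field $w=\sum_nt^{u+n}$, or
$w=\sum_nt^{u+\tau+n}\xi$ if $N$ is odd. It satisfies $fw=f(1)w$ for $f\in A$. If $f(1)=0$,
it follows that $\ell(f)w=(fw)'+\kappa f'w=\kappa f'(1)w$. The other formulas defining
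$\Tens$ show that $\C w$ is the above character. The resulting map
$\fW(I(\lambda,\kappa))\to\Tens(\lambda,\delta,u)$ is onto. Now $I(\lambda,\kappa)$ is free
over $\C[\ell(1)]$ of rank $1$, or $1|1$ if $N$ is odd. So the sum of these maps is bijective
on each eigenspace of $\ell(1)$.
\end{proof}

\subsection{Proof of Theorem B}

Let $V$ be cuspidal. As $V$ is simple, it is the sum of its weight spaces $V^{(\mu)}$. By
Lemma~\ref{currents}(a), each element of $H$ has finitely many eigenvalues. So there is a
weight $\lambda$ with $L^+V^{(\lambda)}=0$. Then $V=U(L^-)V^{(\lambda)}$, and $V^{(\lambda)}$
is a simple $C$-module. In particular $\ell(1)=u+n$ on $V^{(\lambda)}_n$ for some $u$.

We have $\lambda\neq0$. Otherwise the eigenvalues of $F$ would be $\leq0$. Since $F$ has
trace zero on each $V_n$, it would act as zero, and so would $L$, by (P3) applied to $F$.

By Theorem~\ref{local}, for large $j$ the space $\cX_j^{(\lambda)}$ is a nonzero finite
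dimensional module over $C^{[0]}/C^{[j]}$. Choose in it an eigenvector $w$ of $\theta$ whose
eigenvalue $\kappa$ has maximal real part. The eigenvalues of $\ad\theta$ on
$C^{[1/2]}/C^{[j]}$ are positive, so $C^{[1/2]}w=0$. By \eqref{modes}, $V^{(\lambda)}$ is a
quotient of $\fW(I(\lambda,\kappa))$. By Lemma~\ref{tens}, it is one of the simple modules
$\Tens(\lambda,\delta,u)$. Therefore $V\simeq V(\lambda,\delta,u)$. \qed

\bigskip
\begin{center}\bf PART II: The cuspidal highest weight modules\end{center}

\noindent We fix $V=V(\lambda,\delta,u)$ with $\lambda\neq0$.

For $\rS(n;\gamma)$ we refine the weights. Extend $\lambda$ to all diagonal matrices by
$\lambda_1=0$. The elements $\ell(f)$ of $\rS(n;\gamma)$ and of $\W(n)$ then act alike on
$\Tens(\lambda,\delta,u)$. So $V$ is the simple quotient of the $\rS(n;\gamma)$-module
generated by the highest weight space of the $\W(n)$-module $V(\lambda,\delta,u)$. The
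diagonal matrices normalize $\rS(n;\gamma)$ and preserve the maximal submodule, so they act
on $V$. Weights and roots will refer to this action.

Put $\beps_i=-\eps_i$ if $i\geq2$ and $L=\W(n)$ or $\rS(n;\gamma)$, and $\beps_i=\eps_i$ in
all other cases. Every root has the form $\sum a_i\beps_i$ with $a_i\in\{0,\pm1\}$. Let
$\Gamma$ be the monoid generated by the $\beps_i$ and the $\alpha_i$; the element $F$ is
positive on these generators. The weight $\omega=\sum\beps_i$ satisfies
\begin{equation}\label{omega}
\omega(h_1)=2,\qquad\omega(h_i)=0\quad(i\geq2).
\end{equation}

\section{Induction from the isotropy subalgebra}

\begin{prop}\label{induced}
\begin{enumerate}
\item[(a)] The weights of $V$ lie in $\lambda-\Gamma$, and each weight space has growth one.
\item[(b)] If $(\lambda-\omega)(h_i)\in\Z_{\geq0}$, then $f_i$ is locally nilpotent on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
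The case of $\rS(n;\gamma)$ follows from that of $\W(n)$. In the other cases, $L/L^{[0]}$ is
spanned by $D$ and by the odd space $R_{-1/2}$ of elements of order $-\frac12$. The weights of
$R_{-1/2}$ are the $\pm\beps_i$, together with $0$ if $N$ is odd, each with multiplicity one.
Moreover $L^{[0]}$ has a homomorphism onto its subalgebra $\fg\oplus\C\theta$, which is the
identity on this subalgebra and kills $L^{[1/2]}$.

Let $E$ be the simple $\fg$-module with highest weight $\lambda-\omega$, possibly of infinite
dimension. Let $\theta$ act on it by a scalar, and set
\[
Y=\Ind_{L^{[0]}}^LE\simeq\C[D]\otimes\textstyle\bigwedge R_{-1/2}\otimes E .
\]
The weights of $Y$ lie in $\lambda-\Gamma$, and each weight space is free of finite rank over
$\C[D]$.

Let $y$ be the product of the vectors of weights $\beps_i$ in $R_{-1/2}$, applied to the
highest vector of $E$. Then $Y^{(\lambda)}$ is free over $\C[D]$ on $y$, together with $\xi y$
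if $N$ is odd. The Poincar\'e--Birkhoff--Witt filtration of $Y$ is stable under $L^{[0]}$, and
its first term containing $y$ meets $Y^{(\lambda)}$ in $\C y$. So $\C y$ is stable under
$C^{[0]}$, and we can compute the action in the associated graded module. There $C^{[1/2]}$
kills $y$, and the eigenvalue of $\theta$ differs by a constant from its value on $E$. Thus
$Y^{(\lambda)}=I(\lambda,\kappa)$, where $\kappa$ can be chosen freely.

By Lemma~\ref{tens} we may assume that $\fW(Y)^{(\lambda)}$ contains
$\Tens(\lambda,\delta,u)$. This space is killed by $L^+$, so $V$ is a subquotient of
$\fW(Y)$. This proves (a). In (b), $f_i$ is locally nilpotent on $E$ and $\ad f_i$ is
nilpotent. Hence $f_i$ is locally nilpotent on $Y$, and on $V$.
\end{proof}

\begin{cor}\label{integrable}
If $\lambda$ is dominant and $f_1$ is locally nilpotent on $V$, then $V$ is cuspidal. In
particular this holds if $\lambda$ is dominant and $\lambda(h_1)\geq2$.
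\end{cor}

\begin{proof}
By \eqref{omega} and Proposition~\ref{induced}, all the $e_i$ and $f_i$ are locally nilpotent.
So the set of weights is invariant under the Weyl group. On this set $F$ is bounded above,
and it has sum zero on each orbit. Hence it is bounded, and only finitely many elements of
$\lambda-\Gamma$ are weights. Each weight space has growth one, and the support of
$V^{(\lambda)}$ is unbounded in both directions.
\end{proof}

\section{The $\eps_1$-string through the highest weight}

Define $F_0$ by $\beps_1(F_0)=0$ and $\beps_i(F_0)=3^{i-2}$ for $i\geq2$. The only roots
vanishing on $F_0$ are $\pm\eps_1$. By Proposition~\ref{induced}(a), the top eigenspace of
$F_0$ is $\oplus_{k\geq0}V^{(\lambda-k\eps_1)}$. It is therefore a simple module over
$\mathfrak l=L^{(-\eps_1)}\oplus C\oplus L^{(\eps_1)}$. Consequently
$V^{(\lambda-k\eps_1)}=(L^{(-\eps_1)})^kV^{(\lambda)}$, and a vector of this space is zero as
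soon as it is killed by $(L^{(\eps_1)})^k$.

\subsection{The commutation relations}

The space $L^{(\eps_1)}$ is spanned by a family $\zeta(f)$ and some families $\bar\zeta(f)$.
Likewise $L^{(-\eps_1)}$ is spanned by a family $\eta(f)$ and some families $\bar\eta(f)$.
They are listed below, with $i\geq2$ and $\emptyset\neq I\subset\{2,\dots,m\}$. If $N$ is odd,
we leave out the monomials involving $\xi$, and we use only the even part of
$V^{(\lambda)}$.
\[
\begin{array}{l|cccc}
L&\zeta(f)&\eta(f)&\bar\zeta(f)&\bar\eta(f)\\\hline
\W(n)&f\xi_1D&f\partial_1&f\xi_1\xi_i\partial_i&\text{none}\\
\rS(n;\gamma)&f\xi_1D+(f'+\gamma f)\xi_1\xi_2\partial_2&f\partial_1&f\xi_1h_i&\text{none}\\
\K_*(N)&\zeta_1(f)&\eta_1(f)&\zeta_1z_I(f)&\eta_1z_I(f)\\
\hK,\ \CK(6)&\hat\zeta_1(f)&\hat\eta_1(f)&\widehat{\zeta_1z_2}(f)&\widehat{\eta_1z_2}(f)
\end{array}
\]
The barred elements span the parts of weights $\pm\eps_1$ of an ideal of $\mathfrak l$. The
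formulas of Chapter~\ref{algebras} give
\begin{equation}\label{double}
[[\zeta(f),\eta(g)],\eta(k)]=\eta\bigl(f(gk'-g'k)\bigr)
\end{equation}
and, for $p\in V^{(\lambda)}$,
\begin{equation}\label{pairing}
\begin{aligned}
\zeta(f)\eta(g)p&=fg\nabla p+af'gp+bfg'p,\qquad&\bar\zeta(f)\eta(g)p&=j_+fgp,\\
\zeta(f)\bar\eta(g)p&=j_-fgp,&\bar\zeta(f)\bar\eta(g)p&=0 .
\end{aligned}
\end{equation}
Here $\nabla p=p'$, except that $\nabla p=p'+\gamma\lambda_2p$ for $\rS(n;\gamma)$. There is
one constant $j_+$ for each family $\bar\zeta$, and one constant $j_-$ for each family
$\bar\eta$:
\[
\begin{array}{l|cccc}
L&a&b&j_+&j_-\\\hline
\W(n)&\delta&\delta+\lambda_1&\lambda_i&\text{none}\\
\rS(n;\gamma)&\delta-\lambda(h_1)&\delta&\lambda(h_i)&\text{none}\\
\K_*(N)&\delta-\lambda_1/2&\delta+\lambda_1/2&\lambda_I&\lambda_I\\
\hK,\ \CK(6)&\delta-\lambda_1/2&\delta+\lambda_1/2&\lambda_2-\lambda_c/2&\lambda_2+\lambda_c/2
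\end{array}
\]
We have put $\lambda_I=\lambda_i$ if $I=\{i\}$ and $\lambda_I=0$ if $|I|\geq2$. For $\CK(6)$,
$\lambda_c=2\lambda_3$. The first formula in \eqref{pairing} shows that
$V^{(\lambda-\eps_1)}\neq0$.

\subsection{Short strings}

\begin{lemma}\label{short}
Let $L\neq\K_*(2m+1)$. Then $V^{(\lambda-2\eps_1)}=0$ if and only if
\begin{equation}\label{alternative}
\text{either $a$ and all $j_+$ vanish, or $1-b$ and all $j_-$ vanish.}
\end{equation}
In that case the homogeneous components of $V^{(\lambda-\eps_1)}$ have dimension $\leq1$.

If $L=\K_*(2m+1)$ and $V^{(\lambda-2\eps_1)}=0$, then \eqref{alternative} holds both for
$\delta$ and for $\delta+\frac12$.
\end{lemma}

\begin{proof}
We work in the $\mathfrak l$-module induced from $V^{(\lambda)}$. On its part of weight
$\lambda-\eps_1$ define linear maps $\Phi,\Psi$ by
\[
\Phi(\eta(g)p)=gp,\quad\Psi(\eta(g)p)=g\nabla p+bg'p,\quad
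\Phi(\bar\eta(g)p)=0,\quad\Psi(\bar\eta(g)p)=j_-gp .
\]
Then \eqref{pairing} reads
\begin{equation}\label{detect}
\zeta(e)y=e\Psi(y)+ae'\Phi(y),\qquad\bar\zeta(e)y=j_+e\Phi(y).
\end{equation}
Let $w=y_1y_2p$ with $y_1,y_2\in L^{(-\eps_1)}$. For $x\in L^{(\eps_1)}$ we have
\[
xw=[[x,y_1],y_2]p+y_2[x,y_1]p-y_1[x,y_2]p .
\]
Since $\Phi$ kills the barred terms, \eqref{double} and \eqref{pairing} give
$\Phi(\bar\zeta(f)w)=0$ and $\Phi(\zeta(f)w)=f\,\Xi$, where
\[
\Xi=\begin{cases}
(1-b)(gk'-g'k)p&\text{if }w=\eta(g)\eta(k)p,\\
-j_-gkp&\text{if }w=\eta(g)\bar\eta(k)p,\\
0&\text{if }w=\bar\eta(g)\bar\eta(k)p.
\end{cases}
\]
As $2\eps_1$ is not a root, the elements of $L^{(\eps_1)}$ anticommute. Putting $e=f$ and
$y=\zeta(f)w$ in \eqref{detect} therefore gives $\Psi(\zeta(f)w)=-af'\Xi$. Hence
\[
\zeta(e)\zeta(f)w=a(e'f-ef')\,\Xi,\qquad\bar\zeta(e)\zeta(f)w=j_+ef\,\Xi,\qquad
\bar\zeta(e)\bar\zeta(f)w=0 .
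\]
These expressions vanish identically exactly when \eqref{alternative} holds. For $N$ odd, the
same computation applies to the odd part of $V^{(\lambda)}$, with $\delta+\frac12$ in place
of $\delta$.

Finally, by \eqref{detect}, the image of $y$ in $V$ is determined by $\Psi(y)$ in the first
case of \eqref{alternative}. In the second case $\Psi=\nabla\Phi$, so it is determined by
$\Phi(y)$.
\end{proof}

\section{Proof of Theorems C, D and E}

\subsection{Necessity of the conditions}

Assume that $V$ is cuspidal. Each $V_n$ is a finite dimensional $\fg$-module, so $\lambda$ is
dominant. We claim that
\begin{equation}\label{length}
V^{(\lambda-k\eps_1)}\neq0\quad\Longrightarrow\quad k\leq\lambda(h_1).
\end{equation}
For $\K_*(2m+1)$ we have $\alpha_1=\eps_1$, and the claim is the symmetry of the
$\alpha_1$-string. Otherwise $\alpha_1=\beps_1+\beps_2$ is positive on $F_0$. So $e_1$ kills
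$V^{(\lambda-k\eps_1)}$, and $\lambda(h_1)-k=(\lambda-k\eps_1)(h_1)\geq0$.

Taking $k=1$ gives $\lambda(h_1)\geq1$. Together with Corollary~\ref{integrable}, this proves
Theorem C.

If $\lambda(h_1)=1$, then $V^{(\lambda-2\eps_1)}=0$ by \eqref{length}. For a dominant
$\lambda$ with $\lambda(h_1)=1$, the conditions of Lemma~\ref{short} read as follows.
\begin{enumerate}
\item[(1)] For $\W(n)$, the first alternative implies the second, which is
$\lambda_1=1-\delta$.
\item[(2)] For $\rS(n;\gamma)$, the first alternative implies the second, which is
$\delta=1$.
\item[(3)] For $\K_*(3)$, both $\delta$ and $\delta+\frac12$ lie in $\{\frac14,\frac34\}$, so
$\delta=\frac14$.
\item[(4)] For $\hK$, the two alternatives are (d) and (e) of Theorem D.
\item[(5)] For $\CK(6)$, the first alternative is (f). The second is impossible, since
$\lambda_3\geq\lambda_2\geq\frac12$.
\item[(6)] For $\K_*(N)$ with $N\geq5$, both are impossible, since $\lambda_2\geq\frac12$.
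\end{enumerate}
So the conditions of Theorem D are necessary.

\subsection{Sufficiency of the conditions: the odd reflection}

Assume one of the conditions (a), (b), (d), (e), (f). By Lemma~\ref{short},
$V^{(\lambda-k\eps_1)}=0$ for $k\geq2$. The space $V^{(\lambda-\eps_1)}$ is nonzero, it has
growth one, and $h_1$ acts on it as zero. By Lemma~\ref{currents}(b), it contains a vector
$v\neq0$ killed by $h_1\otimes A$.

We claim that $f_1v=0$. As $V$ is simple, it suffices to show that $f_1v$ is killed by every
root space $L^{(\beta)}$ with $\beta(F_0)>0$. Its $F_0$-eigenvalue is one less than the top
one, so we may assume $\beta(F_0)=1$. Then $\beta=\alpha_1-k\eps_1$ with $k\in\{0,1,2\}$, and
\[
L^{(\beta)}f_1v\subset V^{(\lambda-(k+1)\eps_1)}.
\]
This is zero if $k\geq1$. If $k=0$, then $L^{(\beta)}=e_1\otimes A$ and
$e_1(f)f_1v=h_1(f)v=0$. The claim is proved.

Since $v$ generates $V$, the operator $f_1$ is locally nilpotent. By
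Corollary~\ref{integrable}, $V$ is cuspidal.

\subsection{The exceptional modules}

It remains to prove Theorem E and the sufficiency of (c). The inclusion $\hK\subset\CK(6)$
was obtained in Chapter~\ref{algebras}. Realize $\K(3)$ on the variables $\zeta_2$, $\eta_2$
and $(\zeta_1+\eta_1)/\sqrt2$. Its brackets never involve $z_1z_2$, so $a(f)\mapsto\hat a(f)$
embeds it in $\hK$.

We know that $T(u)$ and $S^\pm(u)$ are cuspidal. Their weights lie in $\lambda-\Gamma$ and are
invariant under the Weyl group, so all their $\eps$-coordinates are $\pm\frac12$. These
weights form the two orbits of $\lambda$ and of $\lambda-\eps_1$. By Lemmas~\ref{short} and
\ref{currents}(a), each weight space has conformal dimension one. Thus the conformal
dimensions are $8$ and $4$.

On $T(u)$ the element $c=2z_3$ has the two eigenvalues $\pm1$. Each eigenspace is extreme,
hence simple over the centralizer $\hK$. Their highest weights are $(\frac12,\frac12,\pm1)$.
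By Theorem B and the necessity of (d) or (e), they are $S^+(u)$ and $S^-(u)$.

Now restrict $S^\pm(u)$ to $\K(3)$. The top eigenspace of $z_2$ has conformal dimension $2$.
Choose in it a simple submodule for the centralizer of $z_2$ in $\K(3)$. The $\K(3)$-module
which it generates has a cuspidal quotient of highest weight $\frac12$. By Theorem B and the
necessity of (c), this quotient is some $S(u')$. Its weight spaces of weights $\pm\frac12$
have conformal dimension $2$, so it is the whole of $S^\pm(u)$. The spectrum of $D$ gives
$u'\equiv u$ modulo $\Z$. This proves Theorem E, and shows that $S(u)$ is cuspidal.

The same argument restricts $S^+(u)$ to some $S(u')$ in the Neveu--Schwarz forms. The top
eigenspace of $z_2$ contains the density module $t^uA$ with $\delta=\frac14$, which is not
isomorphic to a density module with $\delta=\frac34$. So again $u'\equiv u$. This completes
the proof of Theorem D. \qed

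\bigskip
\begin{center}\bf PART III: The twisted superconformal algebras\end{center}

\noindent Here $L=\K(2m)$ with $m\geq3$, or $L=\hK$, and $h=z_m$. We write
$R=R^0\oplus R^1$, where $\sigma_0=(-1)^i$ on $R^i$. Thus $L^\sigma$ is spanned by the
$x(t^n)$ with $x\in R^i$ and $n\equiv i\bmod2$. We shall use repeatedly that a polynomial on
$\Z$ is determined by its values on one class modulo $2$, and that all its values lie in
their span.

\section{The two kinds of modules}

\begin{proof}[Proof of Theorem F]
Let $V=V(\lambda,\delta,u)$ be cuspidal. If $m=2$ and $\lambda_c\neq0$, then $V$ is of the
first kind, since $\sigma(c)=-c$. Otherwise $j_\pm=\lambda_2\neq0$ for the families attached
to $z_2$, so $V^{(\lambda-2\eps_1)}\neq0$ by Lemma~\ref{short}.

Consider the module $Y$ in the proof of Proposition~\ref{induced}. Its top $F_0$-eigenspace
has only the weights $\lambda$, $\lambda-\eps_1$ and $\lambda-2\eps_1$. The space
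$Y^{(\lambda-2\eps_1)}$ is free over $\C[D]$ on the vector obtained from $y$ on replacing
$\zeta_1$ by $\eta_1$. This vector has the same parity and the same $\theta$-eigenvalue as
$y$. The argument used for $y$ gives $Y^{(\lambda-2\eps_1)}=I(\lambda-2\eps_1,\kappa)$. Hence
$V^{(\lambda-3\eps_1)}=0$ and $V^{(\lambda-2\eps_1)}\simeq\Tens(\lambda-2\eps_1,\delta,u)$.

The roots of $\sigma(L^+)$ are $-\eps_1$ and those which are positive on $F_0$. So
$\sigma(L^+)$ kills $V^{(\lambda-2\eps_1)}$, and
\[
\sigma_*V\simeq V\bigl((2-\lambda_1,\lambda_2,\dots),\delta,u\bigr),
\]
with no change of parity. This module is isomorphic to $V$ exactly when $\lambda_1=1$.
\end{proof}

\section{Classification of cuspidal $\K^{(2)}(2m)$-modules}

\subsection{Restriction}

\begin{lemma}\label{restrict}
Let $W$ be a cuspidal $L$-module and let $V\neq0$ be an $L^\sigma$-submodule. Then either
$V=W$, or $W$ has an involution compatible with $\sigma$ such that $W^\sigma\subset V$.
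\end{lemma}

\begin{proof}
We first show that $hV\neq0$. Otherwise $L^\sigma$ kills $V$, by (P3). Let $v\in V$ be
homogeneous, and let $\phi\in W^*$ be a local field of the graded dual of $W$. For
$x\in R^i$, the polynomial $\langle\phi,x(t^n)v\rangle$ vanishes for $n\equiv i$, hence for
all $n$. By Theorem~\ref{local}(b) we get $Lv=0$, so $v=0$.

For $i\in\Z/2\Z$ set
\[
\cX^{\langle i\rangle}=\{w\in\cX(W)\mid w_s\in V\text{ for all }s\equiv i\}.
\]
One of these two spaces is nonzero. Indeed, choose a nonzero homogeneous $v\in V^\mu$ with
$\mu\neq0$. By Lemma~\ref{currents}, the operator $U=\mu J_2J_1^{-2}$ is unipotent on $W^\mu$.
Set $T=U^{1/2}J_1/\mu$. Then $T^2=h(t^2)/\mu$ maps $V^\mu$ bijectively to itself. By
Lemmas~\ref{key} and \ref{dong}, the field $\sum_kT^kv$ is local, so it lies in
$\cX^{\langle\deg v\rangle}$.

Let $x\in R^j$. The inclusion
\begin{equation}\label{parity}
x(t^n)\,\cX^{\langle i\rangle}\subset\cX^{\langle i+j\rangle}
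\end{equation}
is clear for $n\equiv j$. By locality it holds for all $n$.

Let $W^+\subset V$ be the span of the components $w_s$ with $w\in\cX^{\langle i\rangle}$ and
$s\equiv i$, for $i=0,1$. Let $W^-$ be the span of those with $s\not\equiv i$. By
\eqref{parity}, $L^\sigma$ preserves $W^+$ and $W^-$, while $L^{-\sigma}$ maps each into the
other. So $W^++W^-$ and $W^+\cap W^-$ are $L$-submodules, and the first one is nonzero. Either
$W^+=W$, or $W=W^+\oplus W^-$. In the second case, the required involution is $\pm1$ on
$W^\pm$.
\end{proof}

\begin{cor}\label{clifford}
A module $W$ of the first kind is cuspidal over $L^\sigma$. If $W$ is of the second kind, then
$W^\sigma$ and $W^{-\sigma}$ are cuspidal over $L^\sigma$.
\end{cor}

\begin{proof}
The first assertion is immediate from the lemma. In the second case, $h(t)$ exchanges the
nonzero $h$-eigenspaces of $W^\sigma$ and $W^{-\sigma}$. So both have unbounded support in
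both directions. The involution is unique up to sign, so by the lemma each nonzero
$L^\sigma$-submodule of $W$ contains $W^\sigma$ or $W^{-\sigma}$. Hence both are simple.
\end{proof}

\subsection{Proof of Theorems G and H}

Let $V$ be a cuspidal $L^\sigma$-module. By Corollary~\ref{clifford}, it is enough to show
that $V$ is an $L^\sigma$-quotient of a cuspidal $L$-module.

For $w\in\cX(V)$ and $x\in R^i$, the polynomial $x(t^n)w$ is defined for $n\equiv i$. We extend
it to all $n\in\Z$. The commutation relations \eqref{poly}, applied to $w$, are polynomial
identities in $(m,n)$, so they persist. Thus $\cX(V)$ is an $L$-module.

The space $\cX_j$ consists of the $w$ such that each $x(t^n)w$ has degree $<j-o(x)$ in $n$.
It is therefore also the subspace killed by $L^{[j]}$, and it is an $L^{[0]}$-module. By
Theorem~\ref{local} it is finite dimensional, and nonzero for large $j$.

The module $Y=\Ind_{L^{[0]}}^L\cX_j$ is free of finite rank over $\C[D]$, and it maps
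nontrivially to $\cX(V)\subset\widehat V$. Let $D=u+n$ on $V_n$, and let $Z$ be the part of
$\fW(Y)$ indexed by $u+\Z$. It is a graded $L$-module with finite dimensional components. By
\eqref{modes}, there is a surjection of $L^\sigma$-modules $\varpi:Z\to V$.

Fix $n$ with $V_n\neq0$. Among the $L$-submodules $Z'\subset Z$ with $\varpi(Z'_n)\neq0$,
choose one with $\dim Z'_n$ minimal and generated by $Z'_n$. Let $Z''$ be a maximal submodule
of $Z'$. By minimality $\varpi(Z''_n)=0$. As $V$ is simple, $\varpi(Z'')=0$ and
$\varpi(Z')=V$. So the simple $L$-module $Z'/Z''$ maps onto $V$, and it is cuspidal. \qed

\end{document}
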